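# Twistor Space Structure Of One-Loop $\mathcal N=4$ Amplitudes With Arbitrary Helicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find twistor space differential equations for all integrated one-loop amplitudes of $\mathcal N=4$ Yang-Mills theory. With $q$ gluons of negative helicity, the infrared-finite part is supported on a connected tree of $q$ lines, except that one gluon may lie on a quadric determined by two of the lines. The proof rests on a decomposition of the amplitude into integrals of two-particle cuts over explicit contours. For $q=2$ the quadric reduces to the plane found by Cachazo, Svrček and Witten. For $q=3$ we show that the quadric really occurs, so these amplitudes, unlike their box coefficients, are not coplanar.

## 1. Introduction

Gauge theory amplitudes owe much of their simplicity to being concentrated on curves of low degree in twistor space [2]. This property can be tested in momentum space, where an algebraic condition on twistors becomes a differential equation.

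Cachazo, Svrček and Witten [1] found in this way that a tree amplitude with $q$ negative helicity gluons is supported on a "quiver," a tree of $q-1$ intersecting lines. They then sought the one-loop analog, and obtained it for maximally helicity violating (MHV) amplitudes, which have $q=2$. Their decomposition of the box function places the finite part on two intersecting lines, with one gluon free to move in their plane.

Later work showed that MHV diagrams [3] compute these amplitudes [4], and traced the exceptional gluon to a holomorphic anomaly [5,6]. Beyond $q=2$, the anomaly was evaluated on certain unitarity cuts [7], and the twistor support of box coefficients and leading singularities was found [8–10]. MHV diagrams were also formulated directly in twistor space [6,11]. These results do not give the equations obeyed by the integrated amplitude, since the operators also act on the dilogarithms. As far as we know, the one-loop quiver picture has remained limited to MHV amplitudes.

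Here we obtain it in the $\mathcal N=4$ theory for every $q$ and every number $n$ of gluons. Three kinds of configuration suffice.

* **(a)** Two adjacent gluons lie on a separate line, and the others lie on a tree of $q-1$ lines. Only the infrared-divergent term needs this.
* **(b)** All gluons lie on a connected tree of $q$ lines.
* **(c)** All gluons but one lie on a connected tree of $q$ lines. The last lies on a quadric surface containing two of these lines, which need not meet.

We prove that the product of any two operators that vanish on (b) and (c) annihilates the finite part. For $q=2$, this includes the coplanarity equations for which [1] relied on a computer check through seven gluons.

Several of our tools are borrowed. We integrate in light-cone variables [12], which opens the loop into trees. A connection between the twistor structure and Feynman's tree theorem was suggested in [1], and that theorem was applied to MHV diagrams in [13]. Stokes' theorem was used to evaluate cuts in [14] and MHV loop diagrams in [15]. The exceptional gluon arises by the collinear mechanism of [5].

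In section 2, we state the result precisely and describe two classes of functions that obey the equations. In section 3, we decompose the amplitude and show that every piece obeys them. In section 4, we show that (c) is needed for $q=3$. The two longer computations are in the appendices.

## 2. Differential Equations And Quivers

### 2.1. Statement Of The Result

Write the momenta as $p_i=\lambda_i\tilde\lambda_i$. The twistor of particle $i$ is $Z_i=(\lambda_i,\mu_i)$, with $\mu_i$ acting as $\partial/\partial\tilde\lambda_i$.

By an *operator* we mean a polynomial $D(\lambda,\mu)$ that is invariant under the translations $\mu_i\to\mu_i+y\lambda_i$. It then acts on functions defined only for conserved momenta. Examples are the collinear operator $F_{ijk}=\langle i,j\rangle\mu_k+\text{cyclic}$ and the coplanar operator $K_{ijkl}=\det(Z_i,Z_j,Z_k,Z_l)$.

The *support* of a function is the common zero set, for generic $\lambda_i$, of the operators that annihilate it at generic momenta. This is the criterion of [1], with no subtraction of the anomaly.

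A point $y$ of complex Minkowski space defines the line $\mu=y\lambda$. Two such lines meet when $(y-y')^2=0$. Take a planar tree with $d$ vertices, and attach the gluons in cyclic order, any number to each vertex. Set

$$\mu_i=y_{v(i)}\lambda_i,\qquad (y_v-y_w)^2=0\ \text{ for each edge }vw. \tag{2.1}$$

Let $Q_d$ be the closure of the set of these configurations, taken over all trees. This is the quiver locus of [1].

Now take a planar tree with $q$ vertices in which one gluon $a$ is replaced by two consecutive legs $a',a''$. Impose (2.1) on the edges and on the other gluons, and set

$$\mu_a=\big(s\,y_{v(a')}+(1-s)\,y_{v(a'')}\big)\lambda_a,\qquad s\in\mathbb C. \tag{2.2}$$

Let $X_q$ be the closure of the set of these configurations, taken over all $a$ and all trees. It contains $Q_q$. Modulo translations it has dimension at most $3q-2$, in a space of dimension $2n-4$.

Let $y',y''$ be the two points in (2.2). Eliminating $s$ gives

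$$[\mu_a-y'\lambda_a,\ \mu_a-y''\lambda_a]=0 .$$

This is the quadric in (c). If gluons $i,j$ lie on the first line and $k,l$ on the second, the corresponding operator is $[F_{ija},F_{kla}]$. If the two lines meet, (2.2) puts gluon $a$ in their plane.

We consider any component of the color-ordered superamplitude of Grassmann degree $4q$, in particular any gluon amplitude with $q$ negative helicities. With $s_{ij}=(p_i+p_j)^2$ and the usual constant $c_\Gamma$ removed, its finite part is defined by

$$A^{\rm 1\text{-}loop}=-\frac{A^{\rm tree}}{\epsilon^2}\sum_a(-s_{a-1,a})^{-\epsilon}+A^{\rm fin}+O(\epsilon). \tag{2.3}$$

Our main result is that, **for all $n$ and $q$, any two operators $D,D'$ that vanish on $X_q$ satisfy**

$$DD'A^{\rm fin}=0. \tag{2.4}$$

For example, for each tree $t$ in the definition of $X_q$, choose a collinear, coplanar or quadric operator $D_t$ that vanishes on its configurations. Then $(\prod_tD_t)^2A^{\rm fin}=0$.

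Except in section 4, $D$ and $D'$ will always denote operators that vanish on $X_q$.

### 2.2. Two Building Blocks

*Tree Functions*

Give the edges of a tree independent momenta $P_e$, and fix a spinor $\zeta$. A *tree function* has the form

$$H=\frac{h\big(P_e|\zeta]\big)}{\prod_eP_e^2}, \tag{2.5}$$

where $h$ has degree zero in each spinor $P_e|\zeta]$ and may depend on the $\lambda_i$. The MHV rules [3] express $A^{\rm tree}$ as a sum of tree functions with $q-1$ vertices.

Each wave operator $\Box_e=(\partial/\partial P_e)^2$ annihilates $H$. To see this, write $P_e^2=\langle\pi,\omega\rangle$ with $\pi=P_e|\zeta]$. Then $\Box_eH$ is proportional to the divergence in $\pi$ of $\pi h/\langle\pi,\omega\rangle^2$. This vanishes because $h/\langle\pi,\omega\rangle^2$ has degree $-2$ in the two components of $\pi$.

Choose a root of the tree, and let $P_e$ be the total external momentum beyond the edge $e$. Put $Y_e=\partial/\partial P_e$, and let $y_v$ be the sum of the $Y_e$ along the path from the root to $v$. By the chain rule, $\mu_i$ acts as $y_{v(i)}\lambda_i$.

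The $Y_e^2$ are irreducible quadrics in separate sets of variables, so they generate a prime ideal. An operator that vanishes on the configurations (2.1) of this tree therefore lies in the ideal generated by the $\Box_e$, and annihilates $H$.

The same reasoning applies if gluon $a$ is split into two legs with momenta

$$p_{a'}=\lambda_a(s\tilde\lambda_a+\tilde\nu),\qquad p_{a''}=\lambda_a\big((1-s)\tilde\lambda_a-\tilde\nu\big), \tag{2.6}$$

where $s$ and $\tilde\nu$ are constant. The chain rule now gives (2.2). So $D$ and $D'$ each annihilate such a tree function with $q$ vertices. By the Leibniz rule, $DD'$ also annihilates its product with any linear function of the $\tilde\lambda_i$.

*Two Displaced Gluons*

Let $W=[\mu_{a-1},\mu_a]$, and let $\Phi$ depend on the $\tilde\lambda_i$ only through $\tilde\lambda_{a-1}$ and $\tilde\lambda_a$. We claim that

$$W^2\Phi=0\quad\Longrightarrow\quad DD'\big(A^{\rm tree}\Phi\big)=0. \tag{2.7}$$

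First take a point of $Q_{q-1}$, with gluon $a-1$ at vertex $v$ and gluon $a$ at vertex $w$. Shift $\mu_{a-1}$ by $\alpha\tilde\kappa$ and $\mu_a$ by $\beta\tilde\kappa$, for any numbers $\alpha,\beta$ and any spinor $\tilde\kappa$. The result lies in $X_q$.

Indeed, attach to $v$ a new vertex at $y_v+\rho\tilde\kappa$ carrying $a-1$ and $a'$, and leave $a''$ at $w$. Choose $\rho$ so that $\langle\rho,a-1\rangle=\alpha$ and $\langle\rho,a\rangle=\beta/s$. As $s\to0$, this configuration tends to the shifted one.

On a product $H\Phi$, each $\mu_i$ acts as a derivative on $H$ plus a derivative on $\Phi$. The zeros of $W$ are exactly the pairs of parallel spinors. Hence $D$ and $D'$ lie in the prime ideal generated by the $\Box_e$, acting on $H$, and by $W$, acting on $\Phi$. Every product of two generators annihilates $H\Phi$, which proves (2.7).

If we impose no equation on $\Phi$, the two shifts are arbitrary. This shows that the divergent term in (2.3) has support of type (a).

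## 3. One-Loop Amplitudes Of Arbitrary Helicity

### 3.1. The Integrand

Introduce region momenta with $x_{a+1}-x_a=p_a$. Write $x_{ab}=x_a-x_b$ and $\Delta_a=(\ell-x_a)^2$. We use two known facts about the one-loop integrand $I(\ell)$.

First, $I\prod_a\Delta_a$ is a homogeneous polynomial of degree $n-4$ in the six quantities $(1,\ell^\mu,\ell^2)$. Moreover, $I$ is the sum of the scalar box integrands, with the coefficients of the box expansion [16], and of parity-odd terms whose integrals converge and vanish [17,18].

Second, $I$ is the sum of the planar one-loop MHV diagrams with $q$ vertices, for any reference spinor $\zeta$ [19,20]; see also [21]. A vertex has at least three legs and equals $\delta^8(\sum\lambda_i\chi_i)/\prod\langle i,i+1\rangle$, where the $\chi_i$ are Grassmann variables. An internal line of momentum $P$ has the spinor $P|\zeta]$ and contributes $\int d^4\chi/P^2$. Tadpoles are absent, and so are internal lines that carry the momentum of a single gluon.

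Such a diagram $\Gamma$ is a ring with trees attached. Line $c$ of the ring has momentum $\ell-x_c$, and we call its spinor $\ell_c$. If the other internal lines have momenta $P_e$, then

$$I_\Gamma=\frac{f_\Gamma\big(\ell_c,\,P_e|\zeta]\big)}{\prod_{c\in\rm ring}\Delta_c\ \prod_eP_e^2}, \tag{3.1}$$

where $f_\Gamma$ has degree zero in each internal spinor.

On the segment $\ell=x_a+sp_a$, the function $\Delta_a\Delta_{a+1}I$ equals $A^{\rm tree}/s(1-s)$. We will verify this in (3.7), and it fixes our normalization of $I$. Define

$$\hat I=I-A^{\rm tree}\sum_a\frac{x_{a-1,a+1}^2}{\Delta_{a-1}\Delta_a\Delta_{a+1}},\qquad N_{ab}=\Delta_a\Delta_b\,\hat I .$$

Then $N_{a,a+1}$ vanishes on the segment, which is the condition for infrared convergence [18]. In dimensional regularization, the subtracted triangles integrate to exactly the first term of (2.3). Therefore

$$A^{\rm fin}=\frac{i}{\pi^2}\int d^4\ell\ \hat I. \tag{3.2}$$

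### 3.2. Decomposition Into Cut Integrals

Write a vector as a matrix,

$$x=\begin{pmatrix}\tau&\bar z\\ z&\sigma\end{pmatrix},\qquad x^2=\tau\sigma-z\bar z .$$

Scale the spinors so that $\lambda_a=(1,w_a)^T$ and $\tilde\lambda_a=k_a(1,\bar w_a)$, where $k_a=\tau_{a+1}-\tau_a$. Put $\xi=(0,1)^T$ and $\eta=(0,1)$. These two spinors will fix the contours, and they are independent of $\zeta$.

For nonadjacent $a,b$ with $\tau_a<\tau_b$, parametrize the cut $\Delta_a=\Delta_b=0$ by two numbers $u,v$:

$$(-u,1)(\ell-x_a)=0,\qquad(-v,1)(\ell-x_b)=0 . \tag{3.3}$$

Define the *channel term*

$$S_{ab}=\int_{u_0}^{u_0+i\infty}\!du\int_{u_0}^{u_0-i\infty}\!dv\ \frac{N_{ab}}{(u-v)^2},\qquad u_0=\frac{z_b-z_a}{\tau_b-\tau_a}. \tag{3.4}$$

For adjacent regions, the cut consists of two planes. They give the *edge terms*

$$T_a^\pm=-\int_0^1ds\int_0^\infty\frac{dt}{t}\ N_{a,a+1}\big(x_a+sp_a+it\,e_a^\pm\big), \tag{3.5}$$

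where $e_a^+=\lambda_a\eta$ and $e_a^-={\rm sgn}(k_a)\,\xi\tilde\lambda_a$.

In Appendix A we show that, for even $n$,

$$A^{\rm fin}=\sum_{a,b}S_{ab}+\sum_a\big(T_a^++T_a^-\big). \tag{3.6}$$

This holds on an open set of real momenta. Each term extends holomorphically to nearby complex momenta, with the signs and orderings held fixed. Differential equations persist under analytic continuation, so it suffices to prove (2.4) there. We treat odd $n$ in section 3.4.

### 3.3. Twistor Support Of The Pieces

*The Terms $T_a^+$*

We show that $DD'$ annihilates the integrand at fixed $s$ and $t$. Here $\ell-x_a=\lambda_a\tilde\rho$, with $\tilde\rho=s\tilde\lambda_a+it\eta$.

Individual diagrams can be singular on this plane, so we approach it along the cone $\Delta_a=0$. Put $\ell-x_a=\lambda\tilde\rho$ and let $\lambda\to\lambda_a$. With $\delta=\langle\lambda,\lambda_a\rangle$, we have $\Delta_{a+1}=\pm\delta\,[\tilde\rho,\tilde\lambda_a]$. Only diagrams whose ring contains line $a$ survive on the cone. There are four contributions to $N_{a,a+1}$.

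**(i) The ring does not contain line $a+1$.** The zero of $\Delta_{a+1}$ must be cancelled by a pole. The only denominator that can vanish is $\langle\ell_a,a\rangle$, which occurs once if gluon $a$ is next to line $a$ at a ring vertex.

The limit is $[\tilde\rho,\tilde\lambda_a]=it[\eta,\tilde\lambda_a]$ times a tree function. Its tree is $\Gamma$ opened at line $a$, and has $q$ vertices. Momentum $\lambda_a\tilde\rho$ enters at one end of the opened ring, and $p_a-\lambda_a\tilde\rho$ at the other. This is the splitting (2.6), and the prefactor is linear in $\tilde\lambda_a$. So $DD'$ annihilates the term. These terms are the source of the quadric.

**(ii) The ring contains lines $a$ and $a+1$ and at least one other.** Lines $a$ and $a+1$ meet gluon $a$ at a cubic vertex, whose three brackets are of order $\delta$. The numerator of this vertex is $O(\delta^4)$ and its denominator is of order $\delta^3$. All other factors are regular, so the limit is zero.

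**(iii) The ring consists of lines $a$ and $a+1$.** Let $i,j$ be the legs next to these lines at the second vertex. After the sum over states, the factors containing $\ell$ are, up to sign,

$$\frac{\langle\ell_a,\ell_{a+1}\rangle^2}{\langle\ell_a,a\rangle\langle a,\ell_{a+1}\rangle\,\langle i,\ell_a\rangle\langle\ell_{a+1},j\rangle}.$$

The limit is a universal factor times the tree diagram with gluon $a$ inserted between $i$ and $j$. Each tree diagram arises once, and the sum is

$$A^{\rm tree}\,\frac{[\tilde\lambda_a,\zeta]^2}{[\tilde\rho,\zeta]\,[\tilde\lambda_a-\tilde\rho,\zeta]}. \tag{3.7}$$

The factor depends only on $\tilde\lambda_a$, so (2.7) applies. At $t=0$, the terms (i) vanish and (3.7) becomes $A^{\rm tree}/s(1-s)$, as stated in section 3.1.

**(iv) The subtracted triangles.** One of them gives $-A^{\rm tree}$ times

$$\frac{[\tilde\lambda_{a-1},\tilde\lambda_a]}{[\tilde\lambda_{a-1},\tilde\rho]}=\frac1s-\frac{it}{s}\,\frac{[\tilde\lambda_{a-1},\eta]}{[\tilde\lambda_{a-1},\tilde\rho]}.$$

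The operator $W$ annihilates $1/[\tilde\lambda_{a-1},\tilde\rho]$, and the numerator on the right is linear. So $W^2$ annihilates this expression, and (2.7) applies. The other triangle is treated in the same way, using gluons $a$ and $a+1$.

*The Terms $T_a^-$*

Now $\ell-x_a=\rho\tilde\lambda_a$, where $\rho=s\lambda_a\pm it\xi$ is independent of the $\tilde\lambda_i$. No vertex denominator vanishes at a generic point of this plane. So a diagram contributes only if it contains both lines $a$ and $a+1$, whose spinors we may take to be $\rho$ and $\rho-\lambda_a$.

Removing the cubic vertex between these lines leaves a tree function with $q-1$ vertices. In it, every $\mu_i$ except $\mu_a$ acts as in (2.1). A point of $Q_{q-1}$ with one gluon displaced lies in $X_q$ by section 2.2, so $D$ annihilates this function.

The triangles give $A^{\rm tree}$ times factors independent of the $\tilde\lambda_i$, and these are covered by (2.7).

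*The Terms $S_{ab}$*

A triangle contributes only when a single region $c$ lies between $a$ and $b$. By (A.1) below, $x_{ab}^2/\Delta_c$ is then independent of the $\tilde\lambda_i$ at fixed $u,v$. The contribution is $A^{\rm tree}$ times a function of $u_0$. Since $u_0$ involves only the first components of $\tilde\lambda_{c-1}$ and $\tilde\lambda_c$, the operator $[\mu_{c-1},\mu_c]$ annihilates that function, and (2.7) applies.

The rest of the integrand is $g=\sum_\Gamma g_\Gamma$, where $g_\Gamma=\Delta_a\Delta_bI_\Gamma/(u-v)^2$ and the ring of $\Gamma$ contains both $a$ and $b$. A single $g_\Gamma$ might have spurious poles on the contour. We therefore begin with

$$S_\Gamma=\int_{u_0}^{U}du\int_{u_0}^{V}dv\ g_\Gamma ,$$

where $U$ and $V$ are constants close to $u_0$.

Treat the $x_c$ of the ring and the other momenta $P_e$ as independent variables. Let $\Box_c$ be the wave operator in $x_c$. Appendix B shows that $g_\Gamma$ is holomorphic near $u=v=u_0$, and that

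$$\Box_eS_\Gamma=0,\qquad\Box_cS_\Gamma=0\quad(c\ne a,b),\qquad\Box_a\Box_bS_\Gamma=0. \tag{3.8}$$

Cutting two lines of the ring separates $\Gamma$ into two trees. The last equation says that in twistor space these trees still meet at one of the two cuts.

To use (3.8), open $\Gamma$ at line $a$. The edge momenta of the resulting tree are the $P_e$ and the differences $x_c-x_a$. By section 2.2, $D$ lies in the ideal generated by the wave operators of all lines except $a$. Opening at $b$ shows that $D'$ lies in the ideal generated by those of all lines except $b$. Hence (3.8) gives $DD'S_\Gamma=0$.

Now sum over $\Gamma$. The two-form $g\,du\,dv$ is holomorphic near the whole contour of (3.4), by Appendix A. We may therefore continue $U$ and $V$ along the two paths to infinity, obtaining $DD'S_{ab}=0$. This proves (2.4) for even $n$.

### 3.4. An Odd Number Of Gluons

For odd $n$, insert a positive helicity gluon $j$ between gluons $a$ and $b=a+1$. Forgetting $j$ maps the set $X_q$ for $n+1$ gluons into the set $X_q$ for $n$ gluons. So the $n$-gluon operators obey $DD'A^{\rm fin}_{n+1}=0$. They do not differentiate $\tilde\lambda_j$.

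Let $\tilde\lambda_j\to0$ at fixed $\lambda_j$. The one-loop soft theorem [22] states that

$$A^{\rm 1\text{-}loop}_{n+1}\to\frac{\langle a,b\rangle}{\langle a,j\rangle\langle j,b\rangle}\left[A_n^{\rm 1\text{-}loop}-\frac{A_n^{\rm tree}}{\epsilon^2}\,\frac{\pi\epsilon}{\sin\pi\epsilon}\left(\frac{-s_{ab}}{s_{aj}s_{jb}}\right)^{\epsilon}\right].$$

Subtracting the divergent terms as in (2.3) gives

$$A^{\rm fin}_{n+1}=\frac{\langle a,b\rangle}{\langle a,j\rangle\langle j,b\rangle}\Big[A_n^{\rm fin}-A_n^{\rm tree}\,\Phi\Big]+o(1),\qquad\Phi=\log\frac{s_{aj}}{s_{ab}}\,\log\frac{s_{jb}}{s_{ab}}+\frac{\pi^2}{6}. \tag{3.9}$$

This limit may be differentiated. Indeed, each term of the box expansion has a series in powers and logarithms of the soft parameter, with coefficients holomorphic in the other momenta.

With $W=[\mu_a,\mu_b]$, direct differentiation gives

$$W\Phi\ \propto\ \frac1{[a,b]}\log\frac{s_{ab}^2}{s_{aj}s_{jb}},\qquad W^2\Phi=0 .$$

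So $DD'(A_n^{\rm tree}\Phi)=0$ by (2.7). Applying $DD'$ to (3.9) now gives $DD'A_n^{\rm fin}=0$. This completes the proof of (2.4).

## 4. Next-To-MHV Amplitudes

### 4.1. The Quadric Is Needed

Equation (2.4) bounds the support from above. We now give a lower bound for $q=3$.

Choose a gluon $a$, and divide the others into three clusters,

$$\{a+1,\dots,c-1\},\qquad\{c,\dots,d-1\},\qquad\{d,\dots,a-1\},$$

each with at least three gluons. Put the clusters on a chain of three lines, with $a''$ on the first and $a'$ on the last. This defines a seven-dimensional component $C$ of $X_3$. We claim that all of $C$ lies in the support of the finite part of the superamplitude.

The three-mass box with these clusters has a nonzero rational coefficient [9]. Its box function contains ${\rm Li}_2\big(G/x_{ac}^2x_{a+1,d}^2\big)$, where

$$G=x_{ac}^2\,x_{a+1,d}^2-x_{a+1,c}^2\,x_{ad}^2 .$$

We first describe the hypersurface $G=0$. Put $P_1=x_c-x_a-sp_a$ and $P_2=x_d-x_a-sp_a$. The functions $\varphi_i=P_i^2$ are linear in $s$, with $\varphi_i'=-2p_a\cdot P_i$, and $G=\varphi_1\varphi_2'-\varphi_1'\varphi_2$.

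At a generic zero of $G$, both $P_i$ are therefore null for some $s$. The hypersurface is parametrized by $s$, $\tilde\lambda_a$, two null vectors and further linear variables, so it is irreducible. On it,

$$dG=2\varphi_2'\,P_1\cdot dP_1-2\varphi_1'\,P_2\cdot dP_2 ,$$

with $s$ held fixed. By the chain rule for (2.6), the point $\mu_i=\partial G/\partial\tilde\lambda_i$ belongs to $C$. Its null separations are $2\varphi_2'P_1$ and $-2\varphi_1'P_2$.

Conversely, take generic null $P_1,P_2$ and generic $s$. We can choose $\tilde\lambda_a$ so that $p_a\cdot(P_1+P_2)=0$. Then $\varphi_1'=-\varphi_2'$, and the separations are a common multiple of $(P_1,P_2)$. So the multiples of $dG$ fill a dense subset of $C$.

Next, let $f$ be the discontinuity of $A^{\rm fin}$ in $x_{a+1,c}^2$. It obeys every equation that $A^{\rm fin}$ obeys. There are no four-mass boxes for $q=3$, so $f$ is a sum of logarithms with rational coefficients. The arguments are built from invariants, differences of invariants, and the quartic polynomials analogous to $G$.

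Only the chosen box contains $G$ itself. Indeed, $F_{i-1,i,i+1}G$ is nonzero exactly for $i=a-1,a,a+1,c-1,c,d-1,d$, and these three separate runs identify the box. Near a generic zero of $G$, we thus have

$$f=h\log G+h_0,$$

with $h,h_0$ meromorphic and $h\ne0$.

Finally, we use the classical fact that a solution of a linear equation can branch only along a characteristic. Here is a proof in our setting. Since $A^{\rm fin}$ is homogeneous in the $\tilde\lambda_i$, it is enough to consider an annihilating operator $D$ that is homogeneous, say of order $m$. Suppose that $D(dG)\neq0$.

Then $D$ takes a function of order $r$ along $G=0$ to one of order exactly $r-m$, unless $0\le r<m$. The equation $Df=0$ implies $Dh=0$, so the order of $h$ lies in this range. It follows that $D(h\log G)$ has a pole of order between $1$ and $m$. But $Dh_0$ is either regular or has a pole of order greater than $m$. The two cannot cancel.

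Hence $D(dG)=0$, and $D$ vanishes on $C$, as claimed.

The end lines of a generic chain in $C$ are skew. So if $i,j$ lie in the first cluster and $k,l$ in the third, no power of $K_{ijkl}$ annihilates the amplitude. By contrast, a single $K_{ijkl}$ annihilates every one of its box coefficients [8,9]. Also, $Q_3$ has dimension six, so the exceptional gluon cannot be dispensed with.

### 4.2. Concluding Remarks

Multi-trace one-loop amplitudes are sums of permutations of the color-ordered ones [16]. They therefore obey (2.4), with $X_q$ replaced by the union of its permuted copies.

We have not shown that every component of $X_q$ occurs, and particular helicity assignments may need fewer. The proof uses $\mathcal N=4$ supersymmetry through the state sums in section 3.3 and Appendix B, and through the falloff of the integrand. It does not cover the theories with less supersymmetry that were also examined in [1].

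## Appendix A. Derivation Of The Decomposition

### A.1. The Contours Avoid The Poles

For even $n$, begin with the polygon

$$x_a=\big((-1)^a\sin(\pi/n),\ \cos\phi_a,\ 0,\ \sin\phi_a\big),\qquad\phi_a=\phi+2\pi a/n ,$$

and take $\tau,\sigma=x^0\pm x^3$ and $z=x^1+ix^2$. Its edges are null and all other separations are spacelike. No three vertices are collinear, and the matrices $x_a$ are real.

On the cut (3.3), taking a determinant gives

$$(v-u)\,\Delta_c=B_c(u,v)\equiv\det\begin{pmatrix}(-u,1)\,x_{ac}\\ (-v,1)\,x_{bc}\end{pmatrix}. \tag{A.1}$$

Likewise, each of $1,\ell^\mu,\ell^2$ is a bilinear function of $u,v$ divided by $u-v$. By the homogeneity stated in section 3.1, the form $g\,du\,dv$ on $\mathbb{CP}^1\times\mathbb{CP}^1$ has poles only where some $B_c$ vanishes.

Suppose that $x_{ac}$ and $x_{bc}$ are both spacelike. Their determinants have the same sign, so $B_c=0$ is the graph of a real Möbius transformation that preserves the upper half plane. In (3.4), $u$ runs through the upper half plane and $v$ through the lower one. A zero is therefore possible only at a corner of the contour.

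If $x_{ac}$ or $x_{bc}$ is null, $B_c$ is a product of real linear factors. A zero on the contour then again forces a zero at a corner.

Each corner value is proportional to the inner product of the light-cone direction with a nonzero vector of $\mathbb R^{1,2}$. For the corners with $u=v$, this vector is $x_{ac}\times x_{bc}$. For the other two, it is a Clifford product of the three coplanar vectors $x_{ac},x_{bc},x_{ab}$, with the invertible factor $x_{ab}$ at one end. So for generic $\phi$ there are no poles on the contour, and the $\tau_a$ are distinct.

The subtracted triangles have an extra factor $1/(u-v)$, which is integrable at the corners.

In an edge term,

$$\Delta_c=(1-s)x_{ac}^2+s\,x_{a+1,c}^2+2it\,e_a^\pm\cdot x_{ac},$$

and $e_a^\pm\cdot x_{ac}$ is real and nonzero. So $\Delta_c$ vanishes only at $t=0$, with $s=0$ for $c=a-1$ and $s=1$ for $c=a+2$.

Since $N_{a,a+1}$ vanishes along $t=0$, the integrand of (3.5) is $O(1/(s+t))$ near the first of these points, and similarly near the second. It is $O(t^{-2})$ at infinity.

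These statements hold uniformly for nearby complex momenta. Every term of (3.6) is therefore holomorphic there, and (3.5) may be differentiated under the integral sign.

### A.2. Light-Cone Integration

Take generic real momenta near the polygon, and write $d^4\ell=\frac12d\tau\,d\sigma\,d^2z$. The integrand falls at least as fast as $\sigma^{-2}$ for every $\tau$, so nothing is concentrated at $\tau=\tau_a$.

The pole of $1/(\Delta_a+i0)$ is at $\sigma=\Sigma_a\equiv\sigma_a+|z-z_a|^2/(\tau-\tau_a)$. It lies below the real axis when $\tau_a<\tau$. Closing the contour in (3.2) gives

$$A^{\rm fin}=\frac1\pi\int d\tau\int d^2z\ R,\qquad R(z,\bar z)=\sum_{\tau_a<\tau}\operatorname*{Res}_{\sigma=\Sigma_a}\hat I .$$

The rational function $R$ is singular only when $\Sigma_a=\Sigma_b$ with $\tau_a<\tau<\tau_b$. For such a pair, set

$$k=\tau_b-\tau_a,\qquad\tau=\tau_a+sk,\qquad\hat z_{ab}=(1-s)z_a+sz_b .$$

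Completing the square gives

$$ks(1-s)(\Sigma_a-\Sigma_b)=E_{ab}\equiv|z-\hat z_{ab}|^2-s(1-s)\,x_{ab}^2 .$$

The polar part of $R$ is $-N_{ab}/kE_{ab}$. Note that $E_{ab}>0$, except at $z=\hat z_{ab}$ for an adjacent pair.

At fixed $z$, we have $R=O(\bar z^{-2})$. Partial fractions in $\bar z$ therefore give

$$R=\sum_{a,b}r_{ab}(z)\,\frac{z-\hat z_{ab}}{E_{ab}},\qquad r_{ab}=-\frac{N_{ab}\big|_{\rm cut}}{k\,(z-\hat z_{ab})},\qquad\sum_{a,b}r_{ab}=0 .$$

Each $r_{ab}$ is $O(z^{-2})$ at infinity.

For an adjacent pair, $E_{ab}$ factorizes, and $R$ also has a pole along $z=\hat z_{ab}$. Its residue is $r^+_{ab}(\bar z)=-N_{ab}/k(\bar z-\hat z^*_{ab})$.

### A.3. Stokes' Theorem

For generic $\tau$, define

$$\Psi(z)=\int_{\bar z}^{\bar z+i\infty}R(z,\omega)\,d\omega=\sum_{a,b}r_{ab}(z)\Big(\log(z-\hat z_{ab})-\log E_{ab}\Big),$$

where $\arg(z-\hat z_{ab})\in(-3\pi/2,\pi/2)$.

A pole of $R$ meets the path in $\omega$ only if $z$ lies on one of the upward rays from the points $\hat z_{ab}$. Off these rays, $\Psi$ is smooth and $\partial_{\bar z}\Psi=-R$. In particular, the poles of the individual $r_{ab}$ cancel there. At infinity, $\Psi=O(z^{-2}\log|z|)$.

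Crossing a ray from left to right, $\Psi$ jumps by $2\pi i\,r_{ab}$. For a nonadjacent pair, $\Psi$ is only logarithmically singular at the foot of the ray.

For an adjacent pair, $N_{ab}$ vanishes at the foot. So near that point, $R$ is a sum of a simple pole in $z$ and a simple pole in $\bar z$. Hence

$$\Psi=\frac{1}{z-\hat z_{ab}}\int_{\hat z_{ab}^*}^{\hat z_{ab}^*+i\infty}r^+_{ab}(\omega)\,d\omega+O\big(\log|z-\hat z_{ab}|\big).$$

The distributional derivative $\partial_{\bar z}\Psi$ integrates to zero over the plane. Using $\partial_{\bar z}(1/z)=\pi\delta^2(z)$, we obtain

$$\frac1\pi\int d^2z\,R=\sum_{a,b}\int_{\hat z_{ab}}^{\hat z_{ab}+i\infty}r_{ab}\,dz+\sum_{\rm adjacent}\int_{\hat z^*_{ab}}^{\hat z^*_{ab}+i\infty}r^+_{ab}\,d\omega .$$

Now integrate over $\tau$, using $d\tau=k\,ds$. Each term takes the form $-\int_0^1ds\int_0^\infty(dt/t)\,N_{ab}$. The second sum gives the $T_a^+$, and the adjacent pairs in the first sum give the $T_a^-$.

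For a nonadjacent pair, the point $z=\hat z_{ab}+it$ has

$$u=u_0+\frac{it}{sk},\qquad v=u_0-\frac{it}{(1-s)k}.$$

This change of variables gives (3.4), and proves (3.6).

## Appendix B. Proof Of The Equations For The Channel Terms

### B.1. Regularity On The Diagonal

Let $\Lambda=1/(u-v)\to\infty$, and take the spinors of the cut lines to be $\ell_a=(1,u)^T$ and $\ell_b=(1,v)^T$. Then $\ell-x_a=\Lambda\,\ell_a\tilde\kappa$, with $\tilde\kappa$ finite. So every other ring spinor is a multiple of $\Lambda\ell_a$ plus a finite term.

Suppose that the ring has $r$ uncut lines. The factors in $\Delta_a\Delta_bI_\Gamma$ scale as follows.

* The sum over states in the ring is $\int d^8\theta\prod_c\delta^4(\langle\ell_c,\theta-\theta_c\rangle)$, where $\theta_{c+1}-\theta_c=\lambda_c\chi_c$. The two cut lines give $(u-v)^4$, and fix $\theta$ to be a multiple of $\Lambda\ell_a$ plus a finite term. The whole sum is therefore $O(\Lambda^{4r-4})$.
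* The uncut propagators give $\Lambda^{-r}$.
* The brackets of uncut ring lines with legs outside the ring give $\Lambda^{-2r}$.
* On a side of the cut with $j$ uncut lines, the product of brackets of consecutive ring lines scales as $\Lambda^{j-1}$, including the case $j=0$. These denominators give $\Lambda^{2-r}$ in all.

For generic $\zeta$, the leading coefficients of the denominators are nonzero at $u=u_0$. For the propagators, this is the corner condition of section A.1.

The product is $O(\Lambda^{-2})$, which cancels the double pole in the definition of $g_\Gamma$. So $g_\Gamma$ is holomorphic near $u=v=u_0$.

### B.2. The Wave Operators

The cut momentum $\ell$ and the endpoint $u_0$ depend on the external variables only through $x_a$ and $x_b$. As a function of any other $x_c$, or of any $P_e$, the integrand has the form (2.5). This proves the first two equations in (3.8).

Since $f_\Gamma$ has degree zero in $\ell_a$, the function $g_\Gamma$ depends on $x_a$ only through $\ell$. By (3.3), it thus depends only on the combination $(-u,1)x_a$. Therefore

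$$(\partial_{\tau_a}+u\,\partial_{z_a})\,g_\Gamma=0,\qquad(\partial_{\bar z_a}+u\,\partial_{\sigma_a})\,g_\Gamma=0 . \tag{B.1}$$

The same equations hold with $a,u$ replaced by $b,v$.

Take $\Box=\partial_\tau\partial_\sigma-\partial_z\partial_{\bar z}$ and $k=\tau_b-\tau_a$, and put $g_1=\partial_{\sigma_a}g_\Gamma$. The second equation in (B.1) gives

$$\Box_aS_\Gamma=\partial_{\tau_a}\iint g_1+\partial_{z_a}\iint u\,g_1 .$$

By the first equation, only derivatives of the endpoint survive. We have $\partial_{\tau_a}u_0=u_0/k$ and $\partial_{z_a}u_0=-1/k$, so the endpoint terms carry the factor $(u-u_0)/k$. This vanishes on the side $u=u_0$. The side $v=u_0$ leaves

$$\Box_aS_\Gamma=\frac1k\int_{u_0}^Udu\,(u-u_0)\,g_1(u,u_0).$$

Write the $\sigma_b$ derivative of this expression as $M/k$. Since $v=u_0$ in the integrand, its $\bar z_b$ derivative is $-u_0M/k$. Hence

$$\Box_b\Box_aS_\Gamma=\partial_{\tau_b}\frac Mk+\partial_{z_b}\frac{u_0M}{k}=\frac1k\big(\partial_{\tau_b}+u_0\,\partial_{z_b}\big)M .$$

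In the second step, the terms from $\partial_{\tau_b}k=1$ and $\partial_{z_b}u_0=1/k$ cancel.

The vector field on the right annihilates $u_0$. It also annihilates the integrand of $M$, by the version of (B.1) for $b$ at $v=u_0$. Thus $\Box_b\Box_aS_\Gamma=0$, which completes the proof of (3.8).
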